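\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\newcommand{\proof}{\noindent{\em Proof} --- }
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Nt}{\widetilde{\nabla}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Char}{Char}

\title{Dynamical observables in the covariant Hamiltonian formalism:
free fields versus interacting fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
{\bf Abstract}
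\end{center}
The dynamical observables of a multisymplectic field theory are conserved currents of bounded order. Examples going back to Kijowski and to Goldschmidt and Sternberg suggest that only free fields have enough of them. We prove this, locally, for analytic Lagrangians of any order in any dimension $n\geq 2$, with or without gauge symmetry, under a hypothesis which excludes chiral and lower dimensional degrees of freedom. The space-time on which the equations become linear is constructed from the observables, and it may have more than $n$ dimensions. We also count the observables of non degenerate interacting theories and of general relativity with matter.

\section{Introduction}
\subsection{Presentation}

A multisymplectic formalism describes a field theory on a finite dimensional manifold and produces functionals of the solutions by integrating $(n-1)$-forms over hypersurfaces. The functional does not depend on the hypersurface if the form is closed on every solution. Such a form is called a {\em dynamical observable}. Take for example the action
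\[
\mathcal{L}[u]=\int_{\R^n}\Big(\frac12\partial_iu\,\partial^iu-V(u)\Big)dx,\qquad n\geq 3.
\]
If $V$ is quadratic, each solution $\varphi$ of the field equation gives a conserved current $\varphi\,\partial^iu-u\,\partial^i\varphi$. The charges of these currents determine $u$, and their brackets are the commutation relations from which one quantizes the field. For an interacting potential these currents disappear, and one is left with the finitely many Noether currents of space-time symmetries.\\

\noindent This obstacle to covariant canonical quantization was noticed in 1973 by J.~Kijowski \cite{Kij} and by H.~Goldschmidt and S.~Sternberg \cite{GS}. F.~H\'elein and J.~Kouneiher came back to it after developing the Lepage--Dedecker theory \cite{HKa}. That theory has many more momenta than the de Donder--Weyl one, accepts degenerate Lagrangians, and does not distinguish space-time from field coordinates. In \cite{HKb} they asked for all dynamical observables, and pointed out on an example that gauge symmetry creates new ones (see also \cite{Hel11}). One is thus led to ask whether a larger multisymplectic manifold, a gauge symmetry or general covariance can provide an interacting theory with enough dynamical observables.\\

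\noindent The results known to us are of two kinds. Some classify the symmetries or conservation laws of a given equation: scalar fields with a potential \cite{Hel02}, \cite[Chapter 4]{BGG}, and, in four dimensions, the vacuum Einstein equations \cite{Tor}, \cite{AT} and the Yang--Mills equations \cite{Poh}. Others linearize an equation whose symmetries \cite{KB} or conservation laws \cite{ABW} are already known to have the special form found in a linear theory. Outside the setting of bounded order there are observables given by perturbation series \cite{Hel02}, \cite{Har}. A different notion of separation by currents is discussed in \cite{DZ}.\\

\noindent In the present paper we answer the question for general Lagrangians. We call a family of observables {\em complete} if its Hamiltonian vector fields, together with the gauge transformations, satisfy no linear differential equation besides the linearized field equations and their consequences. Our main result (Theorem \ref{main}) is the following.
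\begin{quote}
{\em If the dynamical observables of some bounded order are complete, then the theory is free: there are local functions $y$ and $w$ of the fields, which account for all gauge invariant degrees of freedom, such that along every solution $w=W(y)$, where $W$ solves a fixed linear system.}
\end{quote}
Nothing is assumed about the form of the observables. The order of the Lagrangian and the number of fields are arbitrary, and gauge symmetry is allowed. We assume analyticity, the usual regularity of the equations, and a {\em Dispersion Hypothesis}, stated in Section 2.3. It says that no linearized field obeys an ordinary differential equation or depends only on functions of fewer than $n-1$ variables. For $n\geq3$ it holds for sigma models, minimal submanifolds, all elliptic first order Lagrangians and the Einstein--Yang--Mills--Higgs systems. It excludes chiral theories such as Liouville's equation.\\

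\noindent The theorem also bears on another question of \cite{HKa}, that of recovering space-time from the dynamics. The manifold $Y$ in which $y$ takes its values is built from the observables, and its dimension can exceed $n$. For non degenerate first order problems on submanifolds of a manifold $\N$ the picture is simple (Theorem \ref{first}): $\N$ embeds in $Y\times\R^k$, and the critical submanifolds are its intersections with the graphs of the solutions of a linear system on $Y$. The generalized hodograph method of S.~Tsarev \cite{Tsa} in two dimensions has this form.\\

\noindent In Section 5 we prove the converse of the main result for theories without gauge symmetry; we do not prove it for gauge theories. We then drop completeness. For a non degenerate first order Lagrangian, the number of arbitrary functions of $n-1$ variables in the dynamical observables of bounded order is the number of Cauchy data of the largest free sector (Theorem \ref{count}). For general relativity coupled to Yang--Mills and scalar fields, in any dimension $n\geq 3$, this number is zero (Theorem \ref{gravity}).\\

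\noindent All this rests on one fact, proved in Section 3: a bilinear differential expression in two independent dispersive waves satisfies no linear differential equation. The bracket of two symmetries is a bilinear expression which does satisfy one. This forces a flat affine structure on the space of solutions, which we integrate in Section 4. Related vanishing theorems for conservation laws with values in forms were proved by D.~Gessler \cite{Ges} for determined systems and by I.~Anderson and N.~Kamran \cite{AK} in the plane. The idea that a large group of solutions tends to be commutative is familiar for differential algebraic groups \cite{CS}.

\subsection{Notations}

All data are real analytic, all statements are local, and $n\geq 2$. Repeated indices are summed. If $\alpha$ is a multi-index, $\alpha\mu$ is obtained by adding $1$ to its $\mu$-th entry. We work with germs at a point $z$ of an infinite jet manifold. Each construction uses finitely many germs and their derivatives, so it makes sense near $z$. A {\em generic point} is a point near $z$ outside a proper analytic subset of some finite jet manifold.\\

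\noindent We use the elementary properties of a ring of differential operators over a field \cite{Bjo}, \cite{MR}. It is a Noetherian domain, it has a skew field of fractions, and its finitely generated torsion free modules embed in free modules. We also use good filtrations. Modules are left modules, and $\ell^*$ denotes the formal adjoint of an operator $\ell$.

\section{Dynamical observables}
\subsection{Linearized fields}

Consider a Lagrangian $L$ of finite order for $n$-dimensional submanifolds of an $(n+k)$-dimensional manifold $\N$. Locally these are graphs of maps $x\mapsto u(x)\in\R^k$. Let $\E_j$ be the set of $j$-jets of formal solutions of the Euler--Lagrange equations, let $\E$ be the inverse limit of the $\E_j$, and fix $z\in\E$. We make the usual regularity assumption near $z$: the $\E_j$ are manifolds, the maps $\E_{j+1}\to\E_j$ are submersions, and the ideal of $\E$ is generated by the total derivatives of the Euler--Lagrange expressions.\\

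\noindent Let $K$ be the field of germs at $z$ of meromorphic functions of finite order on $\E$, and let $\Kb$ be its algebraic closure. The total derivatives $D_1,\dots,D_n$ act on $K$, and we set $\D:=K[D_1,\dots,D_n]$. Tensor products are taken over $K$ unless otherwise indicated, and the $D_i$ act on them by the Leibniz rule.\\

\noindent Let $C$ be the $\D$-module of contact $1$-forms on $\E$. It is generated by the forms $\theta^a:=du^a-u^a_idx^i$, and
\[
C\simeq\D^k/\D^k\ell,
\]
where $\ell=\ell^*$ is the linearized Euler--Lagrange operator. An element of $C$ is a linear differential expression in a solution of the linearized equations. We call it a {\bf linearized field}. For $f\in K$ and $\omega\in C$ we have
\[
df=D_if\,dx^i+d_Vf,\qquad d\omega=dx^i\wedge D_i\omega+d_V\omega,
\]
where $d_Vf\in C$, $d_V\omega\in\Lambda^2C$, and $d_V$ commutes with the $D_i$. We set $d_H:=dx^i\wedge D_i$.\\

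\noindent A {\bf symmetry} is a solution $Q\in K^k$ of $\ell Q=0$. Equivalently it is a $\D$-linear map $\iota_Q:C\to K$, with $\iota_Q\theta=Q$. It has order at most $r$ if $Q$ is a function on $\E_r$. A {\bf gauge symmetry} is a $\D$-linear map $C\to\D$, i.e.\ a column of operators $G$ with $\ell G=0$. It gives a symmetry $G\varepsilon$ for every function $\varepsilon$. Let $C_0$ be the torsion submodule of $C$. Since $C/C_0$ embeds in a free module, $C_0$ is exactly the module of {\bf gauge invariant} linearized fields. In particular $C=C_0$ if and only if there is no gauge symmetry.

\subsection{Complete families of observables}

Let $\varpi$ be the presymplectic current of $L$. It is a $d_H$-closed horizontal $(n-1)$-form with coefficients in $\Lambda^2C$. For a first order Lagrangian it is the pull-back to $\E$ of the de Donder--Weyl multisymplectic form.\\

\noindent A {\bf dynamical observable} is a horizontal $(n-1)$-form $J$ on $\E$ with $d_HJ=0$. By Noether's theorem \cite{Olv}, \cite{Zuc} there is a symmetry $Q$ such that
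\begin{equation}\label{noether}
d_VJ-\iota_Q\varpi\quad\hbox{is $d_H$-exact}.
\end{equation}
We then say that $Q$ is {\bf Hamiltonian}, and we denote by $\g_r$ the real vector space of Hamiltonian symmetries of order at most $r$. The order of $Q$ can be bounded in terms of the order of $J$.\\

\noindent A dynamical observable form on $\Lambda^nT^*\N$ in the sense of \cite{HKb} gives such a $J$. One pulls it back by a local section of the Legendre correspondence on which the Hamiltonian is constant, and takes the horizontal part. All these forms are therefore accounted for by a single space $\g_r$. The same is true for any finite dimensional manifold to which solutions are lifted by a map of finite order.

\begin{defi}
A space $\g$ of symmetries is {\bf complete} if the only $\omega\in C_0$ such that $\iota_Q\omega=0$ for all $Q\in\g$ is $\omega=0$.
\end{defi}

\noindent {\em Remark} --- Completeness is necessary for the charges to separate nearby solutions to first order. Suppose for instance that $L$ has first order and that $\Sigma:=\{x^1=\hbox{constant}\}$ is non characteristic, and set $\pi:=\partial L/\partial u_1$. Every $\omega\in C$ can be written $a\theta+b\,d_V\pi$, where $a$ and $b$ are operators tangent to $\Sigma$. Given a test function $\chi$ on $\Sigma$, vary the Cauchy data by $\delta u=b^*\chi$ and $\delta\pi=-a^*\chi$. By (\ref{noether}) the variation of $\int_\Sigma J$ is $\pm\int_\Sigma\chi\,\iota_Q\omega$. So if completeness fails, all the charges are stationary in infinitely many directions.

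\subsection{The Dispersion Hypothesis}

For a finitely generated $\D$-module $T$, let $\Char T\subset\Kb^n$ be the support of the graded module $\gr T$ of a good filtration $(T_j)$. The module $T$ is torsion if and only if $\Char T\neq\Kb^n$. In that case
\[
\dim_KT_j=e(T)\frac{j^{n-1}}{(n-1)!}+O(j^{n-2}),
\]
and the integer $e(T)$ is the number of arbitrary functions of $n-1$ variables in the general solution of $T$. After a real linear change of the $x^i$ we may assume that $D_1$ is {\em non characteristic}, i.e.\ $(1,0,\dots,0)\notin\Char T$. Then each element of $T$ is killed by an operator whose principal symbol is monic in $\xi_1$, and $T$ is finitely generated of rank $e(T)$ over $\D':=K[D_2,\dots,D_n]$.

\begin{defi}
Let $T$ be any $\D$-module. An element $t\in\Kb\otimes T$ is {\bf small} if it generates a torsion module with $e=0$. It is {\bf transported} if it lies in a finite dimensional subspace stable under $v^iD_i$ for some $v\in\Kb^n\setminus\{0\}$. The module $T$ is {\bf dispersive} if $\Kb\otimes T$ has no non zero small or transported element.
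\end{defi}

\noindent If $t$ is small, so is every element of the submodule it generates. The same holds for transported elements: if $V$ is stable under $v^iD_i$, so is $V+\sum_jD_jV$.\\

\noindent {\bf Dispersion Hypothesis} --- {\em The module $C$ is dispersive.}

\begin{lemm}\label{crit}
Let $T$ be finitely generated. Assume that, for some good filtration, each associated prime of $\Kb\otimes\gr T$ is either zero or generated by an irreducible polynomial of degree at least $2$. Then $T$ is dispersive.
\end{lemm}
\proof The graded module of a non zero submodule of $\Kb\otimes T$ is a non zero submodule of $\Kb\otimes\gr T$. So its support contains an irreducible hypersurface of degree at least $2$. But the characteristic variety of a small element has codimension at least $2$, and that of a transported element lies in a hyperplane. \bbox

\noindent {\bf Example 1} --- {\em Non degenerate first order Lagrangians} --- Let $L$ have first order and set $P(\xi)_{ab}:=\xi_i\xi_j\,\partial^2L/\partial u^a_i\partial u^b_j$. We say that $L$ is {\bf non degenerate} if $\det P$ has no linear factor over $\mathbb{C}$ at $z$. This implies $\det P\neq0$ and $n\geq3$. It is an open condition, so it also holds over $\Kb$. For the order filtration, $\gr C$ is then the cokernel of the injective matrix $P$. It is Cohen--Macaulay with support $\{\det P=0\}$, and Lemma \ref{crit} applies.

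For $n\geq3$ this covers all elliptic problems, because a complex hyperplane contains non zero real vectors. It also covers all problems for which $\det P$ is a product of non degenerate quadrics, such as sigma models and Riemannian or timelike minimal submanifolds.\\

\noindent {\bf Example 2} --- {\em Einstein--Yang--Mills--Higgs systems} --- Let $n\geq3$ and consider minimally coupled Yang--Mills and scalar fields, with either a fixed metric or a metric governed by the Einstein--Hilbert action. The second order symbol $P$ of $\ell$ is block diagonal. The first order symbol $G(\xi)$ of the $m$ gauge generators is injective for all $\xi\neq0$, and $\ker P(\xi)=\hbox{im}\,G(\xi)$ off the light cone. With $R:=\Kb[\xi]$, consider the complex
\[
0\longrightarrow R^m\stackrel{G}{\longrightarrow}R^k\stackrel{P}{\longrightarrow}R^k.
\]
The cokernel of $G$ is locally free off the origin and has positive depth at the origin. So it is torsion free, and the complex is exact. Thus all relations between the rows of $P$ lift to Noether identities, and $\Kb\otimes\gr C$ is the cokernel of $P$.

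This cokernel is locally free off the light cone, has projective dimension at most $1$ off the origin, and has depth at least $n-2>0$ at the origin. Its only possible associated primes are therefore zero and the light cone. The Dispersion Hypothesis follows from Lemma \ref{crit}.\\

\noindent {\bf Example 3} --- {\em Two dimensions} --- For $n=2$ all characteristic cones are unions of lines, but the hypothesis can still hold. For $u_{12}=u$ the module $C$ has a basis $(\theta_j)_{j\in\mathbb{Z}}$ with $D_1\theta_j=\theta_{j+1}$ and $D_2\theta_j=\theta_{j-1}$, so it is dispersive. For Liouville's equation $u_{12}=e^u$ the hypothesis fails, since $D_2$ kills $d_V(u_{11}-u_1^2/2)$.

\section{Products of linearized fields}

In this Section we extend the scalars to $\Kb$, which we simply denote by $K$. We want to show that the tensor product of two dispersive modules has no torsion. The idea is that the leading amplitude of a torsion element would obey a transport equation.

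\subsection{A normal form}

Let $\LL_0$ be the algebraic closure of $K(\xi_3/\xi_2,\dots,\xi_n/\xi_2)$ and set $\LL_s:=\LL_0\,\xi_2^s$ for $s\in\mathbb{Q}$. The derivations $D_i$ extend to these symbols by $D_i\xi_j=0$. For a $\D$-module $B$, let $\Psi(B)$ be the space of formal series $\sum_{j\geq0}\phi_{s-j/q}$, with $\phi_\sigma\in B\otimes\LL_\sigma$, $s\in\mathbb{Q}$ and $q\in\mathbb{N}^*$. The {\em order} of a series is the largest $\sigma$ such that $\phi_\sigma\neq0$, and the order of a matrix is the largest order of its entries. The composition law
\[
\phi\,\psi:=\sum_{I\in\mathbb{N}^{n-1}}\frac1{I!}\,\partial_\xi^I\phi\cdot D^I\psi
\]
makes $\Psi:=\Psi(K)$ a skew field containing $\D'$, and makes $\Psi(B)$ a $\Psi$-bimodule. The derivation $D_1$ acts on the coefficients, and we let $\Psi[X]$ be the ring in which $X\phi-\phi X=D_1\phi$.\\

\noindent Let $T$ be a finitely generated torsion module for which $D_1$ is non characteristic. Then $\widehat T:=\Psi\otimes_{\D'}T$ is a $\Psi[X]$-module of dimension $e(T)$ over $\Psi$. The kernel of $T\to\widehat T$ is a $\D$-submodule of rank $0$ over $\D'$, so it consists of small elements.

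\begin{lemm}\label{normal}
The space $\widehat T$ has a basis $\mathbf{e}$, written as a column, with $X\mathbf{e}=A\mathbf{e}$, where $A$ is a block matrix of the following kind. Its diagonal blocks are $a_p\,\mathrm{Id}+A_p$, with $a_p\in\Psi$, $\ord a_p\leq1$ and $\ord A_p\leq0$. Its other blocks have negative order.

Suppose moreover that $t\in T$ has a non zero image in $\widehat T$ and is killed by an operator with principal symbol $f$, monic in $\xi_1$. Then we can arrange that $\xi_1-\tau$ divides $f$, where $\tau\in\LL_1$ is the term of order $1$ of one of the $a_p$.
\end{lemm}
\proof We adapt the formal factorization of ordinary differential operators \cite[Chapter 3]{PS}.\\

\noindent {\em First step --- factorization}. Let $H=X^d+c_1X^{d-1}+\cdots+c_d$ with $\ord c_j\leq j$. Set $a:=-c_1/d$ and $Z:=X-a$. Since $\ord a\leq1$, commutation with $Z$ does not raise the order in $\Psi$. We have
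\[
H=Z^d+b_2Z^{d-2}+\cdots+b_d,\qquad s:=\max_j\frac{\ord b_j}{j}\leq1.
\]
We call $H$ {\em elementary} if $s\leq0$.

Assume $s>0$ and give $Z$ the weight $s$. The graded ring of $\Psi[X]$ is then commutative. The initial form of $H$ is not $Z^d$ and has no term in $Z^{d-1}$, so it has two distinct roots in $\LL_s$. It is therefore a product $h'h''$ of coprime monic polynomials of lower degree. This factorization lifts by Hensel's argument. At each stage we write the initial form of the error as $r'h''+h'r''$, with $\deg r'<\deg h'$ and $\deg r''<\deg h''$, and correct the two factors. The weight of the error decreases within a fixed group $\frac1q\mathbb{Z}$, so the process converges.

Since $s\leq 1$, both factors again satisfy $\ord c_j\leq j$. By induction $H$ is a product of elementary factors. When $X$ has weight $1$, the initial form of an elementary factor is a power of $\xi_1-\tau$, where $\tau$ is the term of order $1$ of its $a$.\\

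\noindent {\em Second step --- the basis}. Choose generators of $T$, beginning with $t$. By the first step $\widehat T$ has a filtration whose successive quotients are quotients of modules $\Psi[X]/\Psi[X]H$ with $H$ elementary. In such a quotient the images of $1,Z,\dots,Z^{d-1}$ span a $Z$-stable module over the valuation ring $\{\ord\leq0\}$. This module is finitely generated and torsion free, hence free, and in one of its bases $X$ has the matrix $a\,\mathrm{Id}+A_p$ with $\ord A_p\leq0$.

Lifting these bases gives a block triangular matrix. We finally multiply the $p$-th group of basis vectors by $D_2^{N_p}$. This preserves the form of the diagonal blocks and shifts the order of the block $(p,q)$ by $N_p-N_q$. As the matrix is triangular, all these orders can be made negative. The last assertion holds for any block coming from $\Psi[X]t$. \bbox

\subsection{The transport equation}

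Let $A$ and $A'$ be two matrices as in Lemma \ref{normal}. For a matrix $\Phi$ with entries in $\Psi(B)$ we set
\[
\delta\Phi:=D_1\Phi+\Phi A'-A\Phi .
\]
Assume $\ord\Phi\leq s$ and let $\phi$ be the term of order $s$ of a block $\Phi_{pq}$. Up to terms of order less than $s$,
\begin{equation}\label{block}
(\delta\Phi)_{pq}=D_1\Phi_{pq}-[a_p,\Phi_{pq}]+\Phi_{pq}(a'_q-a_p+A'_q)-A_p\Phi_{pq}.
\end{equation}
Let $\tau$ be the term of order $1$ of $a_p$ and set $v:=(1,-\partial_{\xi_2}\tau,\dots,-\partial_{\xi_n}\tau)\in\LL_0^n$. If $\ord(a'_q-a_p)\leq0$, the term of order $s$ of (\ref{block}) is
\begin{equation}\label{transport}
v^iD_i\phi+\sum_{i\geq2}D_i\tau\,\partial_{\xi_i}\phi+\phi m'-m\phi,
\end{equation}
where $m$ and $m'$ are matrices over $\LL_0$.

\begin{lemm}\label{estimate}
If $B$ is dispersive and $\Phi\neq0$, then $\ord\delta\Phi\geq\ord\Phi$.
\end{lemm}
\proof Take $s=\ord\Phi$ and a block with $\phi\neq0$. If $\ord(a'_q-a_p)>0$, then (\ref{block}) has order greater than $s$. Otherwise we must show that (\ref{transport}) does not vanish.

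Suppose that it does. Write $\phi=\sum_l b_l\otimes f_l$, where the $b_l\in B$ are linearly independent over $K$, and so are the matrices $f_l$ with entries in $\LL_s$. Let $V$ be the span of the $b_l$. Then
\begin{equation}\label{modV}
\sum_l D_ib_l\otimes v^if_l\equiv0\quad\hbox{modulo matrices over }V\otimes\LL_s.
\end{equation}
If $v\in K^n$, this says that $V$ is stable under $v^iD_i$, so the $b_l$ are transported.

If $v\notin K^n$, filter $\D V$ by the order of the operators applied to $V$, and let $\eta\in K^n$ be a point of $\Char\D V$. The fiber of $\gr\D V$ at $\eta$ is a non zero quotient of $V$. By (\ref{modV}), a non zero linear form $\lambda$ on this fiber satisfies $(v^i\eta_i)\sum_l\lambda(b_l)f_l=0$. Hence $v^i\eta_i=0$. As $v^1=1$ and some $v^i$ is not in $K$, this imposes two independent linear conditions on $\eta$. So the $b_l$ are small. Both cases contradict the assumption on $B$. \bbox

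\noindent We can now prove the result on which the rest of the paper depends.

\begin{theo}\label{tensor}
(i) The tensor product of a torsion free $\D$-module with any $\D$-module is torsion free.\\
(ii) The tensor product of two dispersive $\D$-modules is torsion free.
\end{theo}
\proof We study $B\otimes T'$, and we may assume that $T'$ is finitely generated.

(i) If $T'$ is torsion free it embeds in a free module, so we may take $T'=\D$. Filter $B\otimes\D$ by the order of the second factor. The graded module is $B\otimes K[\xi]$, on which $D_i$ acts as $\xi_i$. It has no torsion.

(ii) By (i) we may replace $T'$ by its torsion submodule. Let $T\subset B\otimes T'$ be a finitely generated torsion submodule. Choose $D_1$ non characteristic for $T$ and $T'$, and bases $\mathbf{e}$, $\mathbf{e}'$ as in Lemma \ref{normal}. Since $T'\to\widehat T'$ is injective, so is the $\D$-linear map
\[
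B\otimes T'\longrightarrow\Psi(B)\otimes_\Psi\widehat T',
\]
as one sees by expanding on a $K$-basis of $B$. Its restriction to $T$ extends to a $\Psi[X]$-linear map on $\widehat T$, say $\mathbf{e}\mapsto\Phi\mathbf{e}'$. Commutation with $X$ means $\delta\Phi=0$. By Lemma \ref{estimate}, $\Phi=0$. Hence $T=0$. \bbox

\noindent We shall always use this theorem in the same way: {\em a $\D$-linear map from a torsion module to such a tensor product is zero}.

\section{Theories with a complete family of observables}

We return to the original field $K$. From now on the Dispersion Hypothesis is assumed.

\subsection{Connections}

\begin{defi}
A {\bf connection} on a $\D$-module $T$ is an additive map $\nabla:T\to C\otimes T$ which commutes with the $D_i$ and satisfies $\nabla(ft)=d_Vf\otimes t+f\nabla t$ for $f\in K$. We then set $\Nt:=dx^i\otimes D_i+\nabla$.
\end{defi}
A connection on $C_0$ may be thought of as a connection on the cotangent bundle of the space of solutions modulo gauge which is local in space-time. Such objects are very rigid.

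\begin{lemm}\label{rigid}
Let $T$ be a finitely generated torsion module with a connection.\\
(i) $\Nt$ is flat. If $T\subset C$, then $\nabla$ is the only connection on $T$, and for $\omega\in T$ the image of $\Nt\omega$ under the exterior product is $d\omega$.\\
(ii) The image of any $\D$-linear map $q:T\to C$ has a connection.\\
(iii) In the basis of Lemma \ref{normal} we have $\nabla\mathbf{e}=\Gamma\mathbf{e}$, where $\Gamma$ is a matrix over $\Psi(C)$ with $\delta\Gamma=d_VA$ and $\ord\Gamma\leq1$.\\
(iv) If $T$ is dispersive, it is generated by a finite dimensional subspace $F$ such that $\nabla F\subset C\otimes(F+\sum_iD_iF)$.
\end{lemm}
\proof (i) Since $\nabla$ and the $D_i$ commute, the curvature of $\Nt$ reduces to a $\D$-linear map $T\to\Lambda^2C\otimes T$. It vanishes because $(C\otimes C)\otimes T$ is torsion free. If $T\subset C$, the difference of two connections and the map $\omega\mapsto\wedge\nabla\omega-d_V\omega$ are $\D$-linear with values in $C\otimes C$. So they vanish too.

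(ii) The map $(1\otimes q)\nabla$ is $\D$-linear on $\ker q$, with values in $C\otimes C$. So it vanishes there and descends to $q(T)$.

(iii) The derivation $d_V$ extends to $\Psi\to\Psi(C)$ by $d_V\xi_i=0$. We extend $\nabla$ to $\widehat T$ by $\nabla(\psi\otimes t):=d_V\psi\otimes t+\psi\nabla t$. Commutation with $X$ gives $\delta\Gamma=d_VA$, where $A'=A$ in the definition of $\delta$. The bound on the order follows from Lemma \ref{estimate}.

(iv) For $s\in\mathbb{Z}$, let $T_s$ be the set of elements of $T\subset\widehat T$ whose coordinates in the basis $\mathbf{e}$ have order at most $s$. By (iii), $\nabla T_s\subset C\otimes T_{s+1}$. The $\D'$-module $T$ embeds in a free module of the same rank, and $(T_s)$ differs from the induced filtration by at most a bounded shift. Since the Rees ring of $\D'$ is Noetherian, $(T_s)$ is a good filtration over $\D'$. We take $F:=T_s$ with $s$ large. \bbox

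\noindent Symmetries of bounded order give rise to a connection in the following way. Let $\g$ be a real vector space of symmetries of order at most $r$. Let $S_\g$ be the $\D$-module of all linear maps $s:\g\to K$ whose values have bounded order. For such an $s$, the forms $d_V(s(Q))$ lie in a fixed finite dimensional subspace of $C$. So there is a unique $\nabla s\in C\otimes S_\g$ such that
\[
(\nabla s)(Q)=d_V(s(Q)),\qquad\forall Q\in\g,
\]
and this is a connection on $S_\g$. Since the order of the symmetries is bounded, we also have a $\D$-linear map
\begin{equation}\label{j}
j:C\longrightarrow S_\g,\qquad(j\omega)(Q):=\iota_Q\omega.
\end{equation}

\begin{theo}\label{conn}
If there is a complete space of symmetries of bounded order, then $C_0$ has a connection.
\end{theo}
\proof Choose an embedding of $C/C_0$ in a free module, and add to the given space the corresponding gauge symmetries $G\varepsilon$, for all polynomials $\varepsilon$ in $x$. We obtain a space $\g$ of bounded order for which $j$ is injective. We identify $C$ with its image.

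We extend the scalars to $\Kb$. This is harmless: by the uniqueness argument in Lemma \ref{rigid}--(i), a connection on $\Kb\otimes C_0$ is Galois invariant, so it is defined over $K$.

By Zorn's lemma there is a submodule $S'\subset S_\g$ which is maximal among those with $S'\cap C=0$. Set $S:=S_\g/S'$. Then $C\subset S$, and every non zero submodule of $S$ meets $C$. A non zero small or transported element of $S$ would thus produce one in $C$. Hence $S$ is dispersive.

The connection of $S_\g$ induces a map $\nabla:C\to C\otimes S\subset S\otimes S$. Let $\sigma$ exchange the two factors, identify $\omega\wedge\omega'$ with $\omega\otimes\omega'-\omega'\otimes\omega$, and set
\[
b(\omega):=\nabla\omega-\sigma\nabla\omega-d_V\omega\ \in S\otimes S.
\]
(Before passing to the quotient, this is the value of $\omega$ on the bracket of two symmetries.) The terms in $d_Vf$ cancel in $b(f\omega)$, so $b$ is $\D$-linear. By Theorem \ref{tensor} it vanishes on $C_0$. Therefore, for $\omega\in C_0$,
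\[
\nabla\omega=\sigma\nabla\omega+d_V\omega\ \in\ (C\otimes S)\cap(S\otimes C)=C\otimes C.
\]
Finally, the induced map $C_0\to C\otimes(C/C_0)$ is $\D$-linear, so it is zero. Thus $\nabla C_0\subset C\otimes C_0$. \bbox

\subsection{The construction of space-time}

\begin{defi}\label{sector}
A {\bf free sector} consists of a submersion $y:\E\to Y$ onto an open subset of some $\R^{n'}$, of functions $w_\alpha:\E\to\R^{k'}$ for $\alpha\in\mathbb{N}^{n'}$, each of these maps being of finite order, and of a system of linear equations
\begin{equation}\label{lin}
c^\alpha(y)\,\partial_\alpha W=c(y)
\end{equation}
for a map $W:Y\to\R^{k'}$, closed under differentiation, such that:
\begin{enumerate}
\item[(a)] along each germ of solution $u$, the map $y$ is an immersion, and there is a solution $W$ of (\ref{lin}) with $w_\alpha=\partial_\alpha W(y)$ for all $\alpha$;
\item[(b)] the components of the forms $\vartheta_\alpha:=dw_\alpha-w_{\alpha\mu}dy^\mu$ belong to $C_0$, and their linear relations are generated by the relations $c^\alpha(y)\vartheta_\alpha=0$ coming from (\ref{lin}).
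\end{enumerate}
These components span a $\D$-module, the {\bf module of the sector}. The theory is {\bf free} if it has a free sector whose module is $C_0$.
\end{defi}
The value of $\vartheta_\alpha$ on a variation of $u$ is $\partial_\alpha$ of the variation of $W$. So (b) says that the differential of $u\mapsto W$ is surjective on formal power series. Freeness says in addition that its kernel consists of the variations which no gauge invariant linearized field can detect.\\

\noindent If $T$ has a connection, we say that a $K$-linear form $\varphi:T\to K$ is {\bf parallel} if $d(\varphi(t))=(1\otimes\varphi)\Nt t$ for all $t$. Such a form is $\D$-linear.

\begin{prop}\label{integrate}
Let $T$ be a dispersive, finitely generated torsion module with a connection. Then at a generic point:\\
(i) there is a space of parallel forms $\varphi$ which separates the elements of $T$ and such that, for each $t$, the functions $\varphi(t)$ have bounded order;\\
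(ii) if $T\subset C$, then $T$ is the module of a free sector.\\
Conversely the module of any free sector has a connection.
\end{prop}
\proof We may assume $T\neq0$.\\

\noindent {\em First step --- the manifold $Y$}. Let $\mathbf{f}$ be a column formed by a basis of the space $F$ of Lemma \ref{rigid}--(iv). Write
\[
\Nt\mathbf{f}=\psi\otimes\mathbf{f}+\sum_l\rho^l\otimes t_l,
\]
where the $t_l\in T$ are linearly independent modulo $F$, $\psi$ is a matrix of $1$-forms and the $\rho^l$ are columns of $1$-forms. Let $\J$ be the span of the entries of the $\rho^l$. Flatness gives
\[
d\rho^l\equiv0,\qquad d\psi\equiv\psi\wedge\psi\pmod\J.
\]
These identities live on a finite jet manifold. At a generic point, Frobenius' theorem gives functions $y^1,\dots,y^{n'}$ whose differentials form a basis of $\J$. It also gives an invertible matrix $h$ with $dh+h\psi\equiv0$ modulo $\J$.

Set $\vartheta:=h\mathbf{f}$, so that $\Nt\vartheta=dy^\mu\otimes\vartheta_\mu$. Flatness and Cartan's lemma give by induction columns $\vartheta_\alpha$ of elements of $T$ with
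\begin{equation}\label{par}
\Nt\vartheta_\alpha=dy^\mu\otimes\vartheta_{\alpha\mu},\qquad\hbox{and in particular}\quad D_i\vartheta_\alpha=(D_iy^\mu)\vartheta_{\alpha\mu}.
\end{equation}
Their components span $T$. If $\J$ vanished on some $v^iD_i\neq0$, then $F$ would be stable under $v^iD_i$, which is impossible. So $(D_iy^\mu)$ has rank $n$, and we can assume that $D_iy^\mu=\delta_i^\mu$ at the chosen point.\\

\noindent {\em Second step --- the linear system}. Let $c^\alpha\vartheta_\alpha=0$ be a relation with analytic coefficients, and complete $y$ into coordinates $(y,\zeta)$ on a finite jet manifold. By (\ref{par}), the $\zeta$-derivatives of $(c^\alpha)$ are again relations. By Taylor's formula, so is $(c^\alpha(y,\zeta_0))$ for each fixed $\zeta_0$. Hence all relations are generated by those whose coefficients depend only on $y$. By (\ref{par}) again, the corresponding equations
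\begin{equation}\label{hom}
c^\alpha(y)\,\partial_\alpha U=0
\end{equation}
form a system closed under differentiation.

By the choice of $F$, the components of $\vartheta_\mu$ are combinations of those of $\vartheta$ and of the $(D_iy^\nu)\vartheta_\nu$. Since $D_iy^\nu=\delta^\nu_i$ at our point, these relations can be solved for the $\vartheta_\mu$ with $\mu>n$. So (\ref{hom}) contains equations with analytic coefficients
\begin{equation}\label{ck}
\partial_\mu U=\sum_{i\leq n}c^i_\mu(y)\,\partial_iU+c^0_\mu(y)\,U,\qquad n<\mu\leq n'.
\end{equation}

Each solution $U$ of (\ref{hom}) defines a parallel form by $\varphi(\vartheta_\alpha):=\partial_\alpha U(y)$. We use the Cartan--K\"ahler theorem for linear analytic systems \cite{Sei}: at a generic point, a linear differential expression which vanishes on all analytic solutions is a consequence of the system. It shows that these parallel forms separate $T$, and (i) follows.\\

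\noindent {\em Third step --- the free fields}. Assume $T\subset C$. By Lemma \ref{rigid}--(i), $d\vartheta_\alpha=dy^\mu\wedge\vartheta_{\alpha\mu}$. Thus $\vartheta$ is closed on the fibers of $y$, and we can write $\vartheta=dw-w_\mu dy^\mu$. Differentiating gives $dy^\mu\wedge(\vartheta_\mu-dw_\mu)=0$. By Cartan's lemma $\vartheta_\mu=dw_\mu-w_{\mu\nu}dy^\nu$ with $w_{\mu\nu}=w_{\nu\mu}$. Continuing in this way we obtain all the $w_\alpha$.

For each equation (\ref{hom}) we have $d(c^\alpha w_\alpha)\in\J$, so $c^\alpha w_\alpha$ is a function $c(y)$. This defines the system (\ref{lin}), and (b) holds.

To prove (a), fix a solution $u$ and a point $p$ on it. The values $w_\alpha(p)$ are the Taylor coefficients at $y(p)$ of a formal solution $W$ of (\ref{lin}). Since the $\vartheta_\alpha$ vanish along $u$, the series $\partial_\alpha W\circ y$ is the Taylor series of $w_\alpha$ along $u$. So the restriction of $W$ to the $n$-dimensional submanifold $y(u)\subset Y$ converges. This submanifold is nearly tangent to the first $n$ axes. The equations of (\ref{lin}) which correspond to (\ref{ck}) can therefore be solved for the normal derivatives. Applying the Cauchy--Kovalevskaya theorem in each normal direction in turn, we see that $W$ converges.\\

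\noindent For the converse, set $\nabla\vartheta_\alpha:=d_Vy^\mu\otimes\vartheta_{\alpha\mu}$. This is well defined by (b), because (\ref{lin}) is closed under differentiation. It commutes with the $D_i$ because $D_i\vartheta_\alpha=(D_iy^\mu)\vartheta_{\alpha\mu}$. \bbox

\noindent Theorem \ref{conn} and Proposition \ref{integrate}, applied to $T=C_0$, give our main result.

\begin{theo}\label{main}
Let $L$ be an analytic Lagrangian of any order in $n\geq2$ variables, whose Euler--Lagrange equations are regular at $z$ and satisfy the Dispersion Hypothesis. If $\g_r$ is complete for some $r$, then the theory is free at generic points.
\end{theo}

\noindent {\em Remark} --- The Lagrangian served only to pass from observables to symmetries. The same proof applies to any regular analytic system of partial differential equations which satisfies the Dispersion Hypothesis and has a complete space of symmetries of bounded order.

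\subsection{First order Lagrangians}

In the setting of \cite{HKa} the conclusion can be expressed on $\N$ itself. Below, solutions are germs whose jets are close to the point under consideration.

\begin{theo}\label{first}
Let $L$ be a non degenerate first order Lagrangian, and assume that $\g_r$ is complete for some $r$. Then at a generic point there are a local embedding $\N\subset Y\times\R^k$ and a linear system (\ref{lin}) for maps $Y\to\R^k$ with the following property: the critical submanifolds are exactly the intersections of $\N$ with the graphs of the solutions of (\ref{lin}). If $k=1$, then $\dim Y=n$, and the Euler--Lagrange equation becomes linear after a change of coordinates on $\N$.
\end{theo}
\proof Let $C^j$ be the span of the derivatives of order at most $j$ of the $\theta^a$, and filter $C\otimes C$ by total order. By Theorem \ref{conn}, $C=C_0$ has a connection. Write $\ell=\ell^ID_I$. Applying $\nabla$ to $\ell\theta=0$ gives
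\[
\ell(\nabla\theta)=-d_V\ell^I\otimes D_I\theta.
\]
The right hand side has total order at most $3$, because the equations are quasilinear.

On $(\gr C\otimes\gr C)^k$ the operator $\ell$ acts by $P(\xi+\eta)$. Over $\Kb$ the module $\gr C\otimes\gr C$ is Cohen--Macaulay. Its associated varieties are the products $Z_1\times Z_2$ of two components of $\{\det P=0\}$. If $\det P(\xi+\eta)$ vanished on one of them, then $Z_1+Z_2$ would lie in a component $Z_3$. As these cones contain $0$, we would have $Z_1=Z_2=Z_3$, and this cone would be a hyperplane. So $P(\xi+\eta)$ is injective, and
\[
\nabla\theta^a\in C^0\otimes C^1+C^1\otimes C^0 .
\]

We can therefore take $F=C^0$ in Proposition \ref{integrate}. Then $\J$ lies in the span of the $dx^i$ and $\theta^a$, and the $\vartheta_\alpha$ with $|\alpha|\leq j$ span $C^j$. It follows that the differentials of $y$ and of the $w_\alpha$ with $|\alpha|\leq j$ span $T^*\E_j$. For $j=0$ this says that $(y,w)$ is a local embedding of $\N$ in $Y\times\R^k$. The graphs of solutions of (\ref{lin}) are transverse to $\N$, since the components of $\vartheta$ are independent. By (a), each critical submanifold is then such an intersection.

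Conversely, the equations (\ref{lin}) of order at most $2$ define an affine subbundle of $J^2(Y,\R^k)$ of dimension $n'+\dim C^2$, which submerses on $Y\times\R^k$. The preimage of $\N$ in it has dimension $n+\dim C^2=\dim\E_2$. So the map $(y,w_\alpha)_{|\alpha|\leq2}$ identifies $\E_2$ locally with this preimage. If $W$ solves (\ref{lin}), its $2$-jets thus lift the intersection of its graph with $\N$ to $\E_2$. The $\vartheta_\alpha$ with $|\alpha|\leq1$ vanish on this lift, and they span $C^1$. Hence the intersection is a critical submanifold.

If $k=1$, then $C^1/C^0$ has dimension $n$, so $\J$ is spanned by $n$ forms. \bbox

\noindent {\bf Example 4} --- {\em Extra dimensions are needed} --- Let $n\geq3$ and $k=2$. Set $x':=(x^1,\dots,x^{n-1},x^n+u)$ and take the sum of the Dirichlet integral of $u$ in the variables $x$ and the Dirichlet integral of $v$ in the variables $x'$. This is a non degenerate first order Lagrangian. Its solutions are given by $\Delta u=0$ and $v=V(x')$ with $\Delta V=0$. Here $Y=\R^n\times\R$, with coordinates $(x,t)$, the linear system is
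\[
\Delta_xW^1=\Delta_xW^2=0,\qquad\partial_tW^1=0,\qquad\partial_tW^2=\partial_nW^2,
\]
and $\N=\{t=w^1\}$. No change of coordinates on $\N$ makes the equations linear, because the relative position of the two characteristic quadrics varies with $du$.\\

\noindent {\bf Example 5} --- {\em Linear factors must be excluded} --- Liouville's equation has the Hamiltonian symmetries
\[
Q=f'(x^1)+f(x^1)u_1+g'(x^2)+g(x^2)u_2.
\]
They are complete, as one sees from the highest derivatives of $f$ and $g$ in $\iota_Q\omega$. They are also all its point symmetries. They contain no infinite dimensional commutative subalgebra, so no change of coordinates on $\N$ linearizes the equation.

\section{Counting the dynamical observables}

For a space $\g$ of symmetries of bounded order we set $e(\g):=e(jC_0)$, with $j$ as in (\ref{j}). This is the number of arbitrary functions of $n-1$ variables on which the elements of $\g$ depend along a solution, modulo gauge.

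\subsection{The observables of a free theory}

\begin{lemm}\label{ham}
Assume $C=C_0$. Let $S$ be a dispersive, finitely generated torsion module with a connection, and let $q:C\to S$ be $\D$-linear. Then at a generic point the symmetries $\varphi\circ q$, with $\varphi$ as in Proposition \ref{integrate}--(i), are Hamiltonian.
\end{lemm}
\proof We use the argument of Vinogradov's two-line theorem \cite{Vin}. Since $C$ is torsion, $\ell$ gives a resolution $0\to\D^k\to\D^k\to C\to0$. For any $\D$-module $B$, the complex of horizontal forms with coefficients in $\D\otimes B$ has cohomology only in degree $n$, where integration by parts identifies it with $B$. So the $d_H$-cohomology with coefficients in $C\otimes B$ vanishes in degrees less than $n-1$. In degree $n-1$ it is
\[
\ker(\ell^*:B^k\to B^k)=\hbox{Hom}_\D(C,B).
\]
For $B=C\otimes S$ this space is zero by Theorem \ref{tensor}.

Let $\sigma_1$ be the contraction of $\varpi$ with $q$. It is a $d_H$-closed horizontal $(n-1)$-form with coefficients in $C\otimes S$. Extend $d_V$ to $S$-valued forms by the flat connection. As $\Lambda^pC$ is a direct summand of $C^{\otimes p}$, the vanishing above lets us solve successively
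\[
d_V\sigma_p+d_H\sigma_{p+1}=0,\qquad 1\leq p\leq n.
\]
Here $\sigma_p$ is a horizontal $(n-p)$-form with coefficients in $\Lambda^pC\otimes S$, and $\sigma_{n+1}=0$. Then $\varphi(\sigma_1+\cdots+\sigma_n)$ is a closed $n$-form on a finite jet manifold. The horizontal part $J$ of a local primitive satisfies $d_HJ=0$ and (\ref{noether}), with $\iota_Q=\varphi\circ q$. \bbox

\noindent Taking $S=C$ and $q$ the identity, we deduce from Proposition \ref{integrate} the converse of Theorem \ref{main}.

\begin{theo}\label{converse}
Assume the Dispersion Hypothesis and the absence of gauge symmetry. If the theory is free, then at generic points $\g_r$ is complete for some $r$.
\end{theo}

\subsection{Interacting theories}

Without completeness we still obtain a connection, but on a module which may be larger than $jC_0$.

\begin{lemm}\label{envelope}
Let $\g$ be a space of symmetries of bounded order. Then $jC_0$ is contained in a finitely generated torsion submodule $S\subset S_\g$ such that $\nabla S\subset C\otimes S$.
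\end{lemm}
\proof Choose generators $\omega_l$ of $C_0$ and write $\nabla j\omega_l=\sum_m\kappa_m\otimes s_{lm}$, with linearly independent $\kappa_m\in C$. Let $S$ be generated by the $j\omega_l$ and the $s_{lm}$. Then $\nabla jC_0\subset C\otimes S$.

Let $S_{\rm tor}$ be the torsion submodule of $S_\g$. It contains $jC_0$, so $\nabla j$ induces a $\D$-linear map $C_0\to C\otimes(S_\g/S_{\rm tor})$. This map is zero by Theorem \ref{tensor}. Hence $S$ is torsion.

Next, $\nabla$ induces a $\D$-linear map $\beta:S\to C\otimes(S_\g/S)$ which vanishes on $jC_0$. So $(1\otimes\beta)\nabla j$ is a $\D$-linear map from $C_0$ to $C\otimes C\otimes(S_\g/S)$. It is zero as well. Thus $\beta(s_{lm})=0$, and $\beta=0$. \bbox

\noindent By Lemma \ref{rigid}--(ii), the sum of two submodules of $C_0$ with connections has a connection. So there is a largest such submodule $C_{\rm free}$. By Proposition \ref{integrate} it is, at generic points, the module of a free sector, and it contains the module of every free sector at $z$. The integer $e(C_{\rm free})$ is the number of Cauchy data of this largest free sector.

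\begin{theo}\label{count}
Let $L$ be a non degenerate first order Lagrangian. Then
\[
e(\g_r)\leq e(C_{\rm free})\qquad\hbox{for all }r,
\]
and at generic points there is a space $\g$ of Hamiltonian symmetries of bounded order with $e(\g)=e(C_{\rm free})$. In particular, if there is no non trivial free sector, the dynamical observables of any given order depend at most on functions of $n-2$ variables.
\end{theo}
\proof {\em First step --- duality}. For a finitely generated torsion module $T$, set $T^\vee:=\hbox{Ext}^1_\D(T,\D)$, made into a left module by formal adjunction. We need four properties.
\begin{itemize}
\item We have $C^\vee\simeq C$, because $\ell^*=\ell$.

\item The images of a map $T_1\to T_2$ and of its dual $T_2^\vee\to T_1^\vee$ have the same $e$. Indeed, let $D_1$ be non characteristic and let $\mathbb{F}$ be the skew field of fractions of $\D'$. Ext commutes with localization from $\D$ to the principal ideal domain $\mathbb{F}[D_1]$. On $\mathbb{F}[D_1]$-modules of finite dimension over $\mathbb{F}$, duality is exact and preserves the dimension.

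\item If $T\subset C$, then $T^\vee$ is dispersive. Indeed $T$ is a quotient of a sum of modules $\D/\D H$, where the symbol of $H$ is a power of $\det P$. So $T^\vee$ embeds in a sum of modules $\D/\D H^*$, to which Lemma \ref{crit} applies.

\item If $T$ has a connection, so has $T^\vee$. To see this, consider the differential ring $K\oplus\epsilon C$ with $\epsilon^2=0$, and the two embeddings $f\mapsto f$ and $f\mapsto f+\epsilon\,d_Vf$ of $K$ in it. Through $t\mapsto t+\epsilon\nabla t$, a connection is the same as an isomorphism between the two extensions of scalars of $T$ which is the identity modulo $\epsilon$. Both extensions are exact, as $K$ is a field. So they commute with $\hbox{Ext}^1(\cdot,\D)$, and we obtain such an isomorphism for $T^\vee$.
\end{itemize}

\noindent {\em Second step --- the upper bound}. Let $S$ be given by Lemma \ref{envelope} for $\g_r$. The dual of $j:C\to S$ is a map $S^\vee\to C$. Its image has a connection by Lemma \ref{rigid}--(ii), so it lies in $C_{\rm free}$. The number $e$ of this image is $e(jC)=e(\g_r)$.\\

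\noindent {\em Third step --- the lower bound}. The dual of the inclusion $C_{\rm free}\subset C$ is a map $q:C\to C_{\rm free}^\vee$ with $e(qC)=e(C_{\rm free})$. By Lemma \ref{ham} the symmetries $\varphi\circ q$ form a space $\g$ of Hamiltonian symmetries of bounded order. Since the forms $\varphi$ separate $C_{\rm free}^\vee$, we have $e(\g)=e(qC)$. \bbox

\noindent Functions of $n-2$ variables do occur. For $L=\frac12|du|^2+f(u_n)$, with $f$ arbitrary, every harmonic function of $x^1,\dots,x^{n-1}$ is a Hamiltonian symmetry.

\subsection{General relativity}

When the light cone is itself dynamical, there is no free sector to be found.

\begin{theo}\label{gravity}
Consider the Einstein equations in dimension $n\geq3$, with any cosmological constant, alone or minimally coupled to Yang--Mills and scalar fields. Then $e(\g)=0$ for every space $\g$ of symmetries of bounded order. In particular no $\g_r$ is complete, unless the theory has no local degrees of freedom, i.e.\ $C_0=0$.
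\end{theo}
\proof By Example 2 the Dispersion Hypothesis holds, and $\Char C_0$ is contained in the light cone $\{g^{ij}\xi_i\xi_j=0\}$. Suppose $e(\g)>0$ and let $S$ be as in Lemma \ref{envelope}. Some element of $jC_0$ has a non zero image in $\widehat S$, and it is killed by an operator whose symbol is a power of $g^{ij}\xi_i\xi_j$. By Lemma \ref{normal}, we can choose the basis of $\widehat S$ so that, for one block, $\xi_1=\tau$ is a root of $g^{ij}\xi_i\xi_j=0$. Differentiating this relation gives
\[
2g^{1j}\xi_j\,d_V\tau=-\xi_i\xi_j\,d_Vg^{ij}.
\]
The forms $d_Vg^{ij}$, $i\leq j$, are linearly independent. So $d_V\tau$ is non zero and has degree $0$ for the order filtration of $C$.

We now use Lemma \ref{rigid}--(iii). Let $\phi$ be the term of order $1$ of the corresponding diagonal block of $\Gamma$. The equation $\delta\Gamma=d_VA$ says that the expression (\ref{transport}) equals $d_V\tau\,\mathrm{Id}$. In particular $\phi\neq0$.

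Let $l\geq0$ be the degree of $\phi$ for the order filtration of $C$, and let $\phi_l$ be its class in $\gr C$. We denote by $\eta_i$ the action of $D_i$ on $\gr C$. The part of degree $l+1$ of (\ref{transport}) is $(v^i\eta_i)\phi_l$, so this product vanishes. But by Example 2 a non zero linear form is not a zero divisor on $\LL_0\otimes\gr C$. This contradiction shows that $e(\g)=0$.

Finally, if $\g_r$ is complete, then $e(C_0)=e(\g_r)=0$. Since $C$ is dispersive, this forces $C_0=0$. \bbox

\end{document}
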